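\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ray}{\mathcal{P}}
\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\tr}{tr}

\title[Quantum automorphisms in fixed dimension]{Quantum automorphisms and isomorphisms of graphs in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq3$, we determine which sets of tuples of rank-one projections occur as entries of the $d$-dimensional quantum automorphisms of a graph, or of the $d$-dimensional quantum isomorphisms between two graphs. Every closed semialgebraic set over $\mathbb Q$ with the obvious invariance occurs. We deduce that $d$-dimensional quantum isomorphism, which is ordinary isomorphism for $d\leq2$, is complete for the existential theory of the reals for each $d\geq3$. For $d\geq7$, so is the existence of a $d$-dimensional quantum symmetry, even for asymmetric graphs. We also characterise the sets of dimensions in which two graphs can be quantum isomorphic. The main tool is a noncommutative version of Gleason's theorem.
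\end{abstract}

\maketitle

\section{Introduction}

Van Dobben de Bruyn, Kar, Roberson, Schmidt and Zeman~\cite{trees} and Meunier~\cite{Meunier} proved a quantum version of Jordan's theorem: the quantum automorphism group of a tree is built from free products and free wreath products. It can be computed in polynomial time, and quantum isomorphic trees are isomorphic. Structure theorems of this kind have since been found for block graphs and outerplanar graphs~\cite{inhom}. For general graphs, both quantum isomorphism~\cite{AMRSSV} and the existence of quantum symmetry~\cite{AdianRabin} are undecidable.

The undecidability results depend on operators of unbounded dimension. In a fixed dimension $d$ these questions are decidable, and one may again hope for a structure theory. Write $\Iso_d(X,Y)$ for the set of quantum isomorphisms from $X$ to $Y$ whose entries are $d\times d$ matrices. This is the feasible set of the $d$th matrix relaxation of graph isomorphism in~\cite{AMRSSV}, and $\Iso_d(X,X)$ is the set of $d$-dimensional representations of $C(\Qut(X))$. For $d=1$ it is empty or a coset of a permutation group, and its non-emptiness can be decided in quasipolynomial time~\cite{Babai}. For larger $d$, the standard examples come from finite groups of central type~\cite{MRV}.

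We show that all such structure disappears at $d=3$. Let $\Ray_d$ be the set of rank-one projections on $\C^d$. Call $Z\subseteq\Ray_d^n$ \emph{admissible} if it is closed, semialgebraic over $\mathbb Q$, and invariant under simultaneous unitary conjugation and under entrywise complex conjugation.

\begin{theorem}\label{thm:main}
Let $d\geq3$, $n\geq1$ and $Z\subseteq\Ray_d^n$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $Z$ is admissible.
\item There are graphs $X,Y$ and vertices $x_j\in V(X)$, $y_j\in V(Y)$ with
\[ \{(u_{x_1y_1},\dots,u_{x_ny_n}):u\in\Iso_d(X,Y)\}=Z. \]
\item There are a graph $W$ and vertices $x_j,y_j\in V(W)$ with
\[ \{(u_{x_1y_1},\dots,u_{x_ny_n}):u\in\Iso_d(W,W)\}=Z\cup\{(0,\dots,0)\}. \]
\end{enumerate}
If $d\geq7$, then $W$ can be chosen to have trivial automorphism group.
\end{theorem}

For example, for every algebraic number $\alpha\in[0,1]$ there are two graphs that have $3$-dimensional quantum isomorphisms, all of which satisfy $\tr(u_{x_1y_1}u_{x_2y_2})=\alpha$.

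The construction also determines the complexity of the associated decision problems. Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the solvability of integer polynomial equations over $\R$.

\begin{theorem}\label{thm:complexity}
Fix a positive integer $d$.
\begin{enumerate}[label=(\roman*)]
\item If $d\leq2$, then $\Iso_d(X,Y)\neq\emptyset$ exactly when $X\cong Y$. If $d\geq3$, then deciding whether $\Iso_d(X,Y)\neq\emptyset$ is $\exists\R$-complete, and it is $\mathrm{NP}$-hard on graphs of pathwidth bounded in terms of $d$.
\item If $d\geq7$, then deciding whether a graph has a $d$-dimensional quantum automorphism with noncommuting entries is $\exists\R$-complete, even for graphs with trivial automorphism group.
\item Fix $m\geq2$. Deciding whether a linear system over $\Z_m$ has a $d$-dimensional operator solution is in $\mathrm P$ if $d\leq2$ or $\gcd(m,d)=1$, and is $\exists\R$-complete otherwise.
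\end{enumerate}
\end{theorem}

Finally, we determine how different dimensions are related. We put $D(X,Y):=\{d\geq1:\Iso_d(X,Y)\neq\emptyset\}$.

\begin{theorem}\label{thm:spectra}
A set $S$ of positive integers equals $D(X,Y)$ for some graphs $X,Y$ if and only if $S$ is closed under addition and $2\in S$ implies $1\in S$.
\end{theorem}

The closest earlier work concerns the existence of inconsistent linear systems with finite-dimensional operator solutions. Ciardo~\cite{Ciardo} obtained such systems over $\Z_m$ in dimension $2m$, and Frembs~\cite{Frembs} classified when they exist; see also~\cite{rectangles}. We claim no novelty for their existence, nor for the idea of deriving it from group-valued measures~\cite{HJS,VN}. What is new here is control over \emph{all} solutions of dimension $d$, which is provided by Theorem~\ref{thm:gleason}.

Satisfiability in fixed dimension has been shown to be $\exists\R$-complete for quantum logic by Herrmann and Ziegler~\cite{HZ}, and for partial Boolean algebras by Dawar and Shah~\cite{DS}. Section~\ref{sec:orth} uses von Staudt's constructions, as do~\cite{HZ} and the universality theorems of Mn\"ev~\cite{Mnev} and Kapovich and Millson~\cite{KM}. In logic, orthogonality of projections is part of the language. The difficulty for graphs is to express it by constraints whose classical solutions always form a coset.

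The argument runs as follows. Section~\ref{sec:operations} passes from linear systems to graphs. Section~\ref{sec:frames} shows that a certain linear system forces its variables to be complex reflections, up to a scalar, with orthogonal axes. Section~\ref{sec:orth} shows that orthogonality constraints define every admissible set. Section~\ref{sec:reduction} joins these steps, and Section~\ref{sec:proofs} proves the three theorems. Some of our gadgets come from compactness, so we give no bounds on their size. We do not know whether $d\geq7$ can be replaced by $d\geq3$ in the statements about asymmetric graphs.

\section{Preliminaries}

Graphs are finite, simple and non-empty, and may be vertex-colored. The graphs in the three theorems are uncolored. Projections are self-adjoint. Elements of $\Ray_d$ are called \emph{rays} and are identified with their ranges. The ray spanned by a vector $v$ is denoted by $[v]$. A \emph{frame} of $\C^d$ consists of $d$ pairwise orthogonal rays.

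For a projection $P$ and $|\zeta|=1$, we write $\zeta^P:=1+(\zeta-1)P$. If $d\geq3$, $P\in\Ray_d$ and $\zeta\neq1$, then a unitary $\lambda\zeta^P$ determines $\lambda$, $\zeta$ and $P$. We call $P$ its \emph{axis}.

\begin{definition}
A \emph{magic unitary} is a matrix of projections in which all rows and columns sum to $1$. The set $\Iso_d(X,Y)$ consists of the magic unitaries $u=(u_{xy})_{x\in V(X),y\in V(Y)}$ over $M_d(\C)$ such that $A_Xu=uA_Y$, and $u_{xy}=0$ whenever $x$ and $y$ have different colors. Here $A_X$ is the adjacency matrix of $X$.
\end{definition}

For a magic unitary, $A_Xu=uA_Y$ holds if and only if $u_{xy}u_{x'y'}=0$ whenever exactly one of $xx'$ and $yy'$ is an edge~\cite{AMRSSV}. If $u\in\Iso_d(X,Y)$, then $u^*\in\Iso_d(Y,X)$.

\begin{definition}
A \emph{linear system} over $\Z_m$ is a set of equations $E$ of the form $\sum_{v\in V_E}c_{E,v}v=b_E$, where $V_E$ is a finite set of variables. Systems are finite unless stated otherwise. Put $\omega=e^{2\pi i/m}$. A \emph{$d$-dimensional solution} assigns to each variable $v$ a unitary $x_v\in U(d)$ with $x_v^m=1$, such that for each $E$ the unitaries $x_v$, $v\in V_E$, commute and satisfy $\prod_v x_v^{c_{E,v}}=\omega^{b_E}$.
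\end{definition}

Coefficients may be zero, so an equation can impose commutation alone.

\begin{definition}
An \emph{orthogonal representation} of a graph $G$ in $\C^d$ is a map $L:V(G)\to\Ray_d$ that sends adjacent vertices to orthogonal rays. It need not be injective.
\end{definition}

The next two lemmas are known. The first is a case of the fact that qubits do not allow pseudo-telepathy~\cite{BMT}.

\begin{lemma}\label{lem:qubit}
If $\Iso_2(X,Y)\neq\emptyset$, then $X\cong Y$.
\end{lemma}
\begin{proof}
Mark the identity and one ray from each frame of $\C^2$. If $u\in\Iso_2(X,Y)$, then each row and column of $u$ has exactly one marked entry. Two marked projections have non-zero product, so the marked entries define an isomorphism.
\end{proof}

\begin{lemma}\label{lem:preserver}
Let $d\geq3$. If $L:\Ray_d\to\Ray_d$ sends orthogonal rays to orthogonal rays, then $\tr(L(P)L(Q))=\tr(PQ)$ for all $P,Q$.
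\end{lemma}
\begin{proof}
Gleason's theorem~\cite{Gleason} says that a non-negative function on $\Ray_d$ with sum $1$ on every frame is $Q\mapsto\tr(\rho Q)$ for a density matrix $\rho$. Apply this to $Q\mapsto\tr(L(P)L(Q))$. Its value at $P$ is $1$, so $\rho=P$.
\end{proof}

\section{Operations on graphs and linear systems}\label{sec:operations}

This section collects the graph constructions that we need. They are variants of constructions in~\cite{AMRSSV,LMR,RS,DRS}. We include proofs because we must keep track of dimensions and of individual entries.

\begin{lemma}\label{lem:colors}
Colored graphs $X,Y$ can be extended in polynomial time to uncolored graphs $X',Y'$ such that restriction is a bijection $\Iso_d(X',Y')\to\Iso_d(X,Y)$ for every $d$. Each new entry is $0$, $1$ or a copy of an old entry. The pathwidth grows by at most a constant, and $X'=Y'$ if $X=Y$.
\end{lemma}
\begin{proof}
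Adding a universal vertex of a new color to both graphs only adds a $1\times1$ block to each quantum isomorphism. After doing this twice, all degrees are at least $2$. Number the colors $1,2,\dots$, attach a pendant path with $i$ new vertices to each vertex of color $i$, and forget the colors.

The old vertices are those of degree at least $3$. Hence color refinement recovers the color of each old vertex, as well as the length of each path and the position of each vertex on it. An entry $u_{xy}$ vanishes when color refinement distinguishes $x$ and $y$; see~\cite[Section~3]{trees}, applied to the disjoint union. So $u$ is block diagonal. Consecutive levels of the paths are joined by perfect matchings, and the intertwining relation there says exactly that their blocks are equal.
\end{proof}

Write $CX$ for $X$ with an added universal vertex, whose color is new and is the same for all graphs under consideration.

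\begin{lemma}\label{lem:cones}
Let $u\in\Iso_d(CX^1\sqcup CX^2,CY^1\sqcup CY^2)$. There are projections $q_{11}=q_{22}$ and $q_{12}=q_{21}=1-q_{11}$ such that the $X^i\times Y^j$ block of $u$ is supported on the range of $q_{ij}$. If $q_{ij}\neq0$, this block is a quantum isomorphism from $X^i$ to $Y^j$ on that range.
\end{lemma}
\begin{proof}
Let $(q_{ij})$ be the block of the added vertices, which is a $2\times2$ magic unitary. The intertwining relation at a vertex $x\in V(X^i)$ and the $j$th added vertex gives $\sum_{y\in V(Y^j)}u_{xy}=q_{ij}$. The same holds for columns. At non-added vertices, the relation says that the block intertwines $A_{X^i}$ and $A_{Y^j}$.
\end{proof}

\begin{corollary}\label{cor:or}
For any $X_1,Y_1,X_2,Y_2$ there are $X,Y$ such that $D(X,Y)$ is the additive semigroup generated by $D(X_1,Y_1)\cup D(X_2,Y_2)$.
\end{corollary}
\begin{proof}
Use disjoint sets of colors for the two pairs, and put
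\[ X=C(X_1\sqcup X_2)\sqcup C(Y_1\sqcup Y_2),\qquad Y=C(Y_1\sqcup X_2)\sqcup C(X_1\sqcup Y_2). \]
An element of $\Iso_d(X_i,Y_i)$, its adjoint and two identities combine to an element of $\Iso_d(X,Y)$. Direct sums show that $D(X,Y)$ is closed under addition. Conversely, in Lemma~\ref{lem:cones} the rank of $q_{11}$ lies in $D(X_1,Y_1)\cup\{0\}$ and the rank of $q_{12}$ lies in $D(X_2,Y_2)\cup\{0\}$.
\end{proof}

For a linear system $\mathcal S$ over $\Z_m$, define a colored graph $X(\mathcal S)$ as follows. For each variable $v$, take a cycle
\[ \dots,(v,a,0),(v,a,1),(v,a,2),(v,a+1,0),\dots\qquad(a\in\Z_m), \]
where $(v,a,k)$ has color $(v,k)$. For each equation $E$ and each assignment $\alpha:V_E\to\Z_m$ satisfying it, take a vertex $(E,\alpha)$ of color $E$, adjacent to $(v,\alpha(v),0)$ for all $v\in V_E$. This takes polynomial time when $m$ and all $|V_E|$ are bounded. Let $\mathcal S_0$ be $\mathcal S$ with all right-hand sides set to zero.

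\begin{lemma}\label{lem:system}
The $d$-dimensional solutions of $\mathcal S$ are in bijection with the elements of $\Iso_d(X(\mathcal S_0),X(\mathcal S))$. The solution with spectral decompositions $x_v=\sum_a\omega^ap^v_a$ corresponds to
\[ u_{(v,a,k),(v,a',k)}=p^v_{a'-a},\qquad u_{(E,\alpha),(E,\beta)}=\prod_{v\in V_E}p^v_{\beta(v)-\alpha(v)}. \]
\end{lemma}
\begin{proof}
On the cycle of $v$, the intertwining relation says that the three blocks are equal and invariant under $(a,a')\mapsto(a+1,a'+1)$. So they have the stated form for projections $p^v_a$ summing to $1$. The remaining relations are
\begin{equation}\label{eq:marginal}
p^v_{a'-\alpha(v)}=\sum_{\beta:\,\beta(v)=a'}u_{(E,\alpha),(E,\beta)}\qquad(v\in V_E)
\end{equation}
and their transposes, which follow from \eqref{eq:marginal} by unitarity of the blocks.

Entries in one row are mutually orthogonal. Hence \eqref{eq:marginal} implies that the $p^v_a$ with $v\in V_E$ commute, and that $\prod_vp^v_{\beta(v)-\alpha(v)}$ equals $u_{(E,\alpha),(E,\beta)}$ if $\beta$ satisfies $E$ and vanishes otherwise. Taking $\alpha=0$ shows that $(x_v)$ is a solution. Conversely, for a solution, the stated formulas give a magic unitary satisfying \eqref{eq:marginal}.
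\end{proof}

\section{A noncommutative Gleason theorem}\label{sec:frames}

A \emph{frame function} is a map from $\Ray_d$ to an abelian group that has the same sum on every frame. No regularity is assumed. We begin with the commutative case, for which we give a direct proof; compare~\cite{HJS,VN,Frembs}.

\begin{lemma}\label{lem:abelian}
For $d\geq3$, every frame function with values in an abelian group of finite exponent $m$ is constant.
\end{lemma}
\begin{proof}
By restricting to subspaces, we may assume that $d=3$. Fix an orthonormal basis, let $N=[0,0,1]$, and call $\tr(NP)$ the \emph{height} of $P$. The heights in a frame sum to $1$. A ray of height $s$ lies in a frame with heights $(s,t,t')$ whenever $t,t'\geq0$ and $s+t+t'=1$.

\emph{Step 1: a frame function $g$ that is constant at height $1/2$ is constant.}
Let $s,t>0$ with $s+t=1/2$. For unit vectors $a,b\in\C^2$, put $P_a=[\sqrt{1-s}\,a,\sqrt s]$ and $Q_b=[\sqrt{1-t}\,b,\sqrt t]$. Fix $a,b$ with
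\[ \langle a,b\rangle=-\sqrt{st/((1-s)(1-t))}\in(-1,0). \]
For every $\gamma\in U(2)$, the rays $P_{\gamma a}$ and $Q_{\gamma b}$ are orthogonal, and the third ray of their frame has height $1/2$. So $g(P_{\gamma a})+g(Q_{\gamma b})$ does not depend on $\gamma$. Hence $\gamma\mapsto g(P_{\gamma a})$ is right-invariant under the stabilisers of both $a$ and $b$. These are the one-parameter groups generated by $i(1-aa^*)$ and $i(1-bb^*)$. As $a,b$ are neither parallel nor orthogonal, these two elements generate the Lie algebra $\mathfrak u(2)$, so the stabilisers generate $U(2)$. Thus $g$ is constant at each height $s\in(0,1/2)$.

Frames with heights $(s,\frac{1-s}2,\frac{1-s}2)$ now show that $g$ is a function $\varphi$ of the height. Comparing the heights $(s,t,1-s-t)$ and $(s+t,0,1-s-t)$ shows that $\psi=\varphi-\varphi(0)$ is additive on $[0,1]$. So $\psi(s)=m\psi(s/m)=0$.

\emph{Step 2: symmetrisation.}
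Let $f$ be any frame function, with frame sum $w$. Let $R_\theta=\operatorname{diag}(1,1,e^{i\theta})$, let $T_\theta$ be the antiunitary map $(x,y,z)\mapsto(-\bar y,\bar x,e^{i\theta}\bar z)$, and put $k=f+f\circ R_\pi$. A ray of height $1/2$ has the form $P=[a,1]$ with $\|a\|=1$, and $P$, $R_\pi P$, $[a^\perp,0]$ form a frame. Therefore
\[ k(P)+k(T_\theta P)=2w-f([a^\perp,0])-f([a,0])=w+f(N). \]
By Step 1, $k+k\circ T_\theta=w+f(N)$ everywhere. So $k\circ T_\theta$ does not depend on $\theta$, which means that $k$ is invariant under every $R_\theta$.

\emph{Step 3: planes.}
Identify the rays of a two-dimensional subspace with the Bloch sphere $S^2\subset\R^3$, so that orthogonal rays are antipodal. Then $f(a)+f(-a)$ is a constant $w'$. Apply Step 2 with $N$ any point of this sphere. Since $R_\theta$ acts as the rotation by $\theta$ about $N$, we find that $f(a)+f(c)$ depends only on $a+c$. Hence
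\[ \Psi(a-b):=f(a)-f(b)=f(a)+f(-b)-w' \]
is a well-defined odd function on the closed ball of radius $2$.

A right triangle with hypotenuse at most $2$ can be translated so that its vertices lie on $S^2$. So $\Psi(x+y)=\Psi(x)+\Psi(y)$ whenever $x\perp y$ and $|x+y|\leq2$. Given a unit vector $n$ and $s,t>0$ with $s+t\leq2$, choose $z\perp n$ with $|z|^2=st$. Then $sn+z\perp tn-z$, so
\[ \Psi((s+t)n)=\Psi(sn+z)+\Psi(tn-z)=\Psi(sn)+\Psi(tn). \]
Thus $\Psi(x)=m\Psi(x/m)=0$, and $f$ is constant on every two-dimensional subspace.
\end{proof}

\begin{definition}
Fix $m\geq2$. A \emph{frame representation} of $\C^k$ on $\C^e$ is a map $f:\Ray_k\to U(e)$ with $f(P)^m=1$ for all $P$, such that orthogonal rays have commuting values and the product of the values is the same on every frame. This product is the \emph{weight} of $f$.
\end{definition}

The weight commutes with every value. Each frame representation is a direct sum of irreducible ones, and these have scalar weight.

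\begin{lemma}\label{lem:simple}
Let $k\geq3$, and let $f$ be a frame representation of $\C^k$ with scalar weight. If every value of $f$ is scalar or has simple spectrum, then $f$ is constant.
\end{lemma}
\begin{proof}
If all values are diagonal in one basis, Lemma~\ref{lem:abelian} applies. So suppose that $f(P_0)$ is not scalar, and choose a basis that diagonalises it. Let $g(P)$ be the ratio of the first two diagonal entries of $f(P)$ if $f(P)$ is diagonal, and let $g(P)=1$ otherwise.

If a frame has a non-scalar diagonal value, then all its values are diagonal, so the product of $g$ on it is $1$. On every other frame, $g$ is identically $1$. By Lemma~\ref{lem:abelian}, $g$ is constant. Since $g(P_0)\neq1$, all values of $f$ are diagonal.
\end{proof}

\begin{lemma}\label{lem:small}
Let $f$ be a frame representation of $\C^k$ on $\C^e$, where $k\geq3$.
\begin{enumerate}[label=(\roman*)]
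\item If $e<k$, then $f$ is constant.
\item If $e=k\geq4$ and $f$ is irreducible, then each value of $f$ has an eigenspace of dimension at least $k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $f$ is irreducible, and we use induction on $k$. For $k=3$, part (i) follows from Lemma~\ref{lem:simple}. Let $k\geq4$, and suppose that $f(P)$ is not scalar. We claim that it has an eigenspace of dimension at least $k-1$.

Suppose not. The values $f(Q)$ with $Q\perp P$ preserve each eigenspace of $f(P)$, and form a frame representation of $P^\perp\cong\C^{k-1}$ on it. By induction, all these representations are constant. So $f(Q)$ is the same unitary $g$ for all $Q\perp P$. Every ray is orthogonal to some such $Q$. Hence $g$ commutes with all values of $f$, and is scalar. But $f(P)g^{k-1}$ is the weight, so $f(P)$ is scalar. This contradiction proves the claim.

The claim gives (ii). It also shows that all values are scalar if $e<k$, so (i) follows from Lemma~\ref{lem:abelian}.
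\end{proof}

For the rest of this section, fix $d\geq3$ and a prime $p$ dividing $d$. Take $m=p$ and $\omega=e^{2\pi i/p}$. The map $P\mapsto\omega^P$ is a frame representation of weight $\omega$. The next theorem says that it is essentially the only one in dimension at most $d$.

\begin{theorem}\label{thm:gleason}
Let $f$ be a frame representation of $\C^d$ on $\C^e$ of weight $\omega$, where $e\leq d$. Then $e=d$ and
\[ f(P)=\lambda\,\omega^{L(P)}\qquad(P\in\Ray_d), \]
where $\lambda^p=1$ and $L:\Ray_d\to\Ray_d$ satisfies $\tr(L(P)L(Q))=\tr(PQ)$ for all $P,Q$.
\end{theorem}
\begin{proof}
A constant frame representation has weight $1$, because $p\mid d$. So no irreducible summand of $f$ is constant. By Lemma~\ref{lem:small}, $e=d$ and $f$ is irreducible. By Lemma~\ref{lem:abelian}, $\det f(P)$ is a constant $\zeta$.

We first show that $\zeta\neq1$ and that
\begin{equation}\label{eq:reflection}
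f(P)=\lambda(P)\,\zeta^{L(P)}
\end{equation}
for rays $L(P)$ and $p$th roots of unity $\lambda(P)$. If $d\geq4$, then Lemma~\ref{lem:small} gives $f(P)=\lambda(P)\zeta_P^{L(P)}$, whose determinant is $\lambda(P)^d\zeta_P=\zeta_P$. So $\zeta_P=\zeta$, and $\zeta\neq1$ by irreducibility. If $d=3$, then $p=3$. An element $x\in U(3)$ with $x^3=1$ has determinant $1$ exactly when it is scalar or has simple spectrum. So Lemma~\ref{lem:simple} gives $\zeta\neq1$, and \eqref{eq:reflection} follows.

If $P\perp Q$, then $L(P)$ and $L(Q)$ commute, so they are orthogonal or equal. Suppose, for a contradiction, that $P_0\perp Q_0$ and $L(P_0)=L(Q_0)$. We will compose $f$ with other frame representations in order to merge their axes.

For $x\in U(d)$ with $x^p=1$, choose a frame $(P_i)$ with $x=\sum_i\omega^{a_i}P_i$, and put $F(x)=\prod_if(P_i)^{a_i}$. This does not depend on the frame. Indeed, two orthogonal decompositions of a subspace into rays can be completed to frames by the same rays, so $f$ has the same product on both. If $x,y$ commute, then $F(x),F(y)$ commute and $F(xy)=F(x)F(y)$. Also $F(\omega)=\omega$.

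Let $f'$ be any frame representation of $\C^d$ on $\C^d$ of weight $\omega$. By \eqref{eq:reflection}, we have $f'(P)=\lambda'(P)(\omega^a)^{L'(P)}$ with $p\nmid a$. For every $U\in U(d)$,
\[ f''(P):=F(Uf'(P)U^*)=\lambda'(P)\,f(UL'(P)U^*)^a \]
is again such a representation, and its axes are $L(UL'(P)U^*)$.

Now let $V$ be a finite set of rays whose orthogonality graph is connected, and choose $f'$ with the fewest distinct axes on $V$. If there are at least two, then some orthogonal $P,Q\in V$ have distinct, hence orthogonal, axes. Choose $U$ that carries these axes to $P_0,Q_0$. Then $f''$ has fewer axes on $V$, which is impossible. So all $f'(P)$ with $P\in V$ have the same axis. Their eigenvalues on it are $p$th roots of unity with product $\omega$ on every frame contained in $V$.

Any two rays have a common orthogonal ray, so every finite set of rays is contained in such a $V$. By compactness, there is a frame representation of $\C^d$ on $\C^1$ of weight $\omega$. This contradicts the first paragraph.

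Thus $L$ sends frames to frames, and Lemma~\ref{lem:preserver} applies. On each frame we have $\zeta\prod_i\lambda(P_i)=\omega$. By Lemma~\ref{lem:abelian}, $\lambda$ is constant, and then $\zeta=\omega$.
\end{proof}

\begin{corollary}\label{cor:gadget}
There is a finite linear system $\mathcal F_d$ over $\Z_p$ with distinguished variables $v_1,\dots,v_d$ such that:
\begin{enumerate}[label=(\roman*)]
\item it has no solution of dimension less than $d$;
\item in each $d$-dimensional solution, $x_{v_i}=\lambda\omega^{L_i}$ for a scalar $\lambda$ and a frame $(L_i)$;
\item for each frame $(L_i)$, it has a solution with $x_{v_i}=\omega^{L_i}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the infinite system with one variable for each ray, which says that every frame sums to $1$. Let the $v_i$ correspond to the standard frame. Every subsystem satisfies (iii).

For $e\leq d$, each equation defines a closed subset of the compact space $\{x\in U(e):x^p=1\}^{\Ray_d}$. The commuting $d$-tuples of elements of $U(d)$ with $p$th power $1$ form finitely many conjugacy classes, each of which is compact. So those that violate (ii) form a closed set. By Theorem~\ref{thm:gleason} and compactness, finitely many equations, including that of the standard frame, already imply (i) and (ii).
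\end{proof}

\section{Sets defined by orthogonal representations}\label{sec:orth}

Throughout this section, $d\geq3$ is fixed and all orthogonal representations are in $\C^d$.

\begin{lemma}\label{lem:arithmetic}
Fix a positive integer $K$. From a straight-line program for polynomials $F_1,\dots,F_r\in\Z[t_1,\dots,t_N]$, one can construct in polynomial time a graph with vertices $E_0,\dots,E_{d-1}$, $U_1,\dots,U_{d-1}$ and $a_1,\dots,a_N$ such that:
\begin{enumerate}[label=(\roman*)]
\item for every orthogonal representation $L$, there are an orthonormal basis $(b_i)$ and a real common zero $t$ of the polynomials with
\[ L(E_i)=[b_i],\qquad L(U_i)=[b_0+b_i],\qquad L(a_j)=[b_0+t_jb_1]; \]
\item every orthonormal basis, together with any common zero in $[-K,K]^N$, arises in this way.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{The base.} Let $E_i=[e_i]$ and $U_i=[e_0+e_i]$ in the standard basis. By Lemma~\ref{lem:preserver} and compactness of $\Ray_d^{\Ray_d}$, these rays lie in a finite set with the following property: in every orthogonal representation $L$ of its orthogonality graph, $L(U_i)$ is orthogonal to neither $L(E_0)$ nor $L(E_i)$. Start with this graph. Each $L$ then has an orthogonal basis with $\|b_0\|=1$, $L(E_i)=[b_i]$ and $L(U_i)=[b_0+b_i]$. Every orthonormal basis occurs. From now on, we name vertices by their values in the basis $(b_i)$.

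\emph{Intersections.} A vertex can be confined to a coordinate subspace by joining it to the appropriate $E_i$. Suppose that $P\neq Q$ and $R\neq S$ lie in a three-dimensional coordinate subspace and span different planes $PQ$ and $RS$. Add three vertices confined to that subspace: one adjacent to $P,Q$, one adjacent to $R,S$, and one adjacent to the first two. Each orthogonal representation extends uniquely, and the third vertex has value $PQ\cap RS$.

\emph{Arithmetic.} In the coordinates $(b_0,b_1,b_2)$, put
\[ A(t)=[1,t,0],\quad B(t)=[1,0,t],\quad C(s,t)=[1,s,t],\quad M(t)=[0,t,-1], \]
and $H=[0,1,1]$. We have $A(0)=E_0$, $A(1)=U_1$ and $B(1)=U_2$. For all $s,t\in\C$, the following are intersections of the kind just described:
\begin{align*}
M(t)&=A(t)B(1)\cap E_1E_2, & B(t)&=A(t)M(1)\cap E_0E_2,\\
C(s,t)&=A(s)E_2\cap B(t)E_1, & H&=E_0C(1,1)\cap E_1E_2,\\
A(st)&=B(s)M(t)\cap E_0E_1, & A(s-t)&=C(s,t)H\cap E_0E_1.
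\end{align*}
So we can multiply and subtract with gadgets of bounded size. The first two formulas, with $b_i$ in place of $b_2$, also produce $A_i(t):=[b_0+tb_i]$ from $A(t)=A_1(t)$. Join $A_i(1)$ to $A_i(-1)$ for each $i\geq1$. This imposes exactly the condition $\|b_i\|=1$.

\emph{Inputs.} Take a new vertex $a$ confined to $E_0E_1$. To exclude the value $E_1$, we use the eight-vertex gadget of Kochen and Specker~\cite{KS}. Add two triangles $p_1q_1r_1$ and $p_2q_2r_2$, confined to the span of $b_0,b_1,b_2$. Join $r_1$ to $r_2$, join $a$ to $p_1,p_2$, and join $E_1$ to $q_1,q_2$. If $a=E_1$, then $r_1=r_2=E_1$, which is impossible. So $a=A(t)$ for some $t\in\C$.

Conversely, the gadget has the representations
\begin{gather*}
r_1=[1,0,0],\quad p_1=[0,1,\tau],\quad q_1=[0,-\tau,1],\\
r_2=[0,1,0],\quad p_2=[1,0,\tau],\quad q_2=[-\tau,0,1],
\end{gather*}
with end vertices $[-\tau,-\tau,1]$ and $[1,1,\tau]$. The normalised inner product of the end vertices has modulus $\tau/\sqrt{(1+2\tau^2)(2+\tau^2)}$, which takes every value in $[0,1/3]$. Pairs of rays with the same value are unitarily equivalent. So every $t$ with $|t|\leq1/3$ can occur. An edge between $C(1,t)$ and $M(t)$ imposes exactly the condition $t\in\R$.

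To finish, take $N$ real inputs and multiply them by $3K$ to obtain the $a_j$. Follow the program to construct each $A(F_l(t))$. Join this vertex to $E_1$, which imposes $F_l(t)=0$.
\end{proof}

\begin{proposition}\label{prop:definable}
For every admissible $Z\subseteq\Ray_d^n$, there is a graph $G$ with vertices $g_1,\dots,g_n$ such that $Z$ is the set of tuples $(L(g_1),\dots,L(g_n))$, where $L$ ranges over the orthogonal representations of $G$.
\end{proposition}
\begin{proof}
The function $(P_j)\mapsto\max_{\|\xi\|=1}\min_j\|P_j\xi\|$ is continuous and positive on $\Ray_d^n$, so it is at least $1/K$ for some integer $K$. Hence every tuple can be written in a suitable orthonormal basis as
\begin{equation}\label{eq:chart}
P_j=\Bigl[b_0+\sum_{k=1}^{d-1}z_{jk}b_k\Bigr],\qquad z_{jk}=r_{jk}+is_{jk},\quad r_{jk},s_{jk}\in[-K,K].
\end{equation}
Let $Z'$ be the set of $(r,s)$ in this box for which the tuple lies in $Z$. It does not depend on the basis, and it is compact and semialgebraic over $\mathbb Q$.

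By the finiteness theorem~\cite[Theorem~2.7.2]{BCR}, applied over the real algebraic numbers, $Z'=\bigcup_h\bigcap_l\{g_{hl}\geq0\}$ for finitely many polynomials with real algebraic coefficients. So $Z'$ is the projection of the real zero set of $\prod_h\sum_l(g_{hl}-w_{hl}^2)^2$. Replace each algebraic coefficient by a new variable $c$. Pin it down by its minimal polynomial and an equation $(c-\alpha)(\beta-c)=w_c^2$, where $[\alpha,\beta]$ is a rational isolating interval. We obtain integer polynomials whose real zero set projects onto $Z'$, and every point of $Z'$ has a preimage in a fixed box. Apply Lemma~\ref{lem:arithmetic} to these polynomials and this box.

Add one more input $t$, without the reality edge, and impose $9t^2+1=0$. Then $\iota:=3t$ is $i$ or $-i$, and both values can occur. Construct $A_k(z_{jk})$ for $z_{jk}=r_{jk}+\iota s_{jk}$. Add a neighbour $N_{jk}$ of this vertex, confined to $E_0E_k$. Its value is $[b_k-\bar z_{jk}b_0]$. Finally, let $g_j$ be a new vertex adjacent to $N_{j1},\dots,N_{j,d-1}$. These rays are linearly independent, so $g_j$ has value $[b_0+\sum_kz_{jk}b_k]$.

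The resulting tuple lies in $Z$ for either sign of $\iota$, by invariance under complex conjugation. By \eqref{eq:chart}, every tuple in $Z$ occurs.
\end{proof}

\section{Reduction to orthogonal representations}\label{sec:reduction}

Let $G$ be a graph with distinguished vertices $g_1,\dots,g_n$, where $n\geq1$. Write $Z_d(G)$ for the set of their values in orthogonal representations of $G$ in $\C^d$.

\begin{proposition}\label{prop:iso}
Fix $d\geq3$. From $G$, one can construct in polynomial time uncolored graphs $X,Y$ and vertices $x_j,y_j$ such that $\Iso_e(X,Y)=\emptyset$ for $e<d$ and
\[ \{(u_{x_jy_j})_j:u\in\Iso_d(X,Y)\}=Z_d(G). \]
The pathwidths of $X$ and $Y$ are bounded in terms of $d$ and the pathwidth of $G$.
\end{proposition}
\begin{proof}
Choose a prime $p\mid d$, and use the vertices of $G$ as variables over $\Z_p$. For each edge $gh$, take a copy of $\mathcal F_d$ with $v_1=g$ and $v_2=h$. For each vertex $g$, take one more copy with $v_1=g$, and add to it variables $y,y',y''$ and the equations
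\[ y=v_1-v_2,\qquad y'=v_1-v_3,\qquad E_g:\ y+y'=y''. \]
By Corollary~\ref{cor:gadget}, there is no solution of dimension less than $d$. In a $d$-dimensional solution, the axes $L(g)$ of the $x_g$ form an orthogonal representation. Conversely, given an orthogonal representation $L$, put $x_g=\omega^{L(g)}$ and complete the one or two prescribed rays in each copy to a frame. This extends to a solution.

In the copy belonging to $g$, every $d$-dimensional solution has $x_y=\omega^{L_1}\bar\omega^{L_2}$ and $x_{y'}=\omega^{L_1}\bar\omega^{L_3}$ for a frame with $L_1=L(g)$. The joint eigenspace of these two unitaries for $(\omega,\omega)$ is $L_1$. So in Lemma~\ref{lem:system}, the entry at $(E_g,(0,0,0))$ and $(E_g,(1,1,2))$ is $L(g)$.

Remove the colors by Lemma~\ref{lem:colors}. Before this last step, each vertex and edge of $G$ has been replaced by a gadget of bounded size, which gives the bound on the pathwidth.
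\end{proof}

To obtain asymmetric graphs, we use a different gadget. Let $\mathcal A$ be the system over $\Z_2$ with one variable $v_\sigma$ for each involution $\sigma$ of the alternating group $A_8$, and the equations $v_\sigma+v_\tau+v_{\sigma\tau}=0$ for distinct commuting $\sigma,\tau$. Van Dobben de Bruyn, Roberson and Schmidt found that its solution group is $A_8$, via $v_\sigma\mapsto\sigma$~\cite[Remark~6.9]{DRS}. In other words, the solutions of $\mathcal A$ are exactly the families $(\pi(\sigma))_\sigma$ for unitary representations $\pi$ of $A_8$. The idea of gluing copies of $\mathcal A$ to propagate triviality is taken from~\cite{AdianRabin}.

\begin{proposition}\label{prop:asym}
Fix $d\geq7$. From $G$, one can construct in polynomial time an uncolored graph $W$ with trivial automorphism group, and vertices $x_j\neq y_j$, such that
\[ \{(u_{x_jy_j})_j:u\in\Iso_d(W,W),\ u\neq1\}=Z_d(G). \]
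Every $u\neq1$ in $\Iso_d(W,W)$ has noncommuting entries.
\end{proposition}
\begin{proof}
Adding a common neighbour of two vertices does not change $Z_d(G)$, so we may assume that $G$ is connected. We build a homogeneous system from copies of $\mathcal A$, called \emph{blocks}, by identifying variables and imposing commutation. Any two blocks will be joined by a chain of blocks that share variables. As $A_8$ is simple, each solution is then either trivial or faithful on every block. Below, we consider non-trivial $d$-dimensional solutions. The \emph{rank} of an involution is the dimension of its $(-1)$-eigenspace.

\emph{Forcing rank two.} Let $k=\lfloor d/7\rfloor$. Take $k$ blocks that commute with each other, and let $w_j$ be the variable $(12)(34)$ of the $j$th block. For each $j\geq2$, add a block whose variables $(12)(34)$ and $(56)(78)$ are $w_1$ and $w_j$.

The only non-trivial irreducible representation of $A_8$ of dimension less than $14$ is the standard one, of dimension $7$. So an irreducible representation of $A_8^k$ that is non-trivial on exactly $j\geq1$ factors either is the standard representation of one factor, or has dimension at least $7j+7$. Since $d<7k+7$ and all factors act non-trivially, each factor acts as the standard representation plus a trivial one. Hence $w_1$ has rank two.

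Conversely, every involution of rank two occurs as $w_1$. To see this, let the $k$ factors act on orthogonal subspaces. The added blocks can then be satisfied, because $(12)(34)$ and $(56)(78)$ have orthogonal $(-1)$-eigenspaces in the standard representation.

\emph{Frames.} Take pairwise commuting variables $w_{ij}=w_{ji}$ for $1\leq i<j\leq d$, each forced to have rank two. For each $i<j<l$, add a block whose variables $(12)(34)$, $(13)(24)$, $(14)(23)$ are $w_{ij}$, $w_{il}$, $w_{jl}$. In particular, $w_{ij}+w_{il}+w_{jl}=0$.

In a common eigenbasis, the $(-1)$-eigenspaces of $w_{12},\dots,w_{1d}$ are given by two-element sets, any two of which meet in exactly one element. There are more than three of these sets, so they have a common element. Therefore $w_{ij}$ has the value $(-1)^{L_i+L_j}$ for a unique frame $(L_i)$. Every frame occurs, because the above Klein four-group acts in the standard representation by its three non-trivial characters, once each, and otherwise trivially.

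\emph{Sharing a ray.} Identifying $w_{ij},w_{il}$ in one frame gadget with $w_{i'j'},w_{i'l'}$ in another says exactly that $L_i=L'_{i'}$, $L_j=L'_{j'}$ and $L_l=L'_{l'}$. To say only that two frames $\Phi,\Phi'$ have the same first ray, add frames $\Phi_1,\Phi_2$. Require that $\Phi,\Phi_1$ agree in positions $1,2,3$, that $\Phi_1,\Phi_2$ agree in positions $1,4,5$, and that $\Phi_2,\Phi'$ agree in positions $1,2,3$. If $\Phi,\Phi'$ have the same first ray, then their first three rays together span at most five dimensions. Since $d\geq7$, suitable rays for positions $4$ and $5$ exist. Other pairs of positions are treated in the same way.

\emph{The graph.} Take a frame $\Phi_g$ for each vertex $g$. For each edge $gh$, take a frame whose first two rays are the first rays of $\Phi_g$ and $\Phi_h$. Call the resulting system $\mathcal S$. Over its non-trivial $d$-dimensional solutions, the first rays of the $\Phi_g$ range exactly over the orthogonal representations of $G$.

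Let $W$ be $X(\mathcal S)$ with its colors removed. In Lemma~\ref{lem:system}, the first ray of $\Phi_g$ is the entry for the assignments $(0,0,0)$ and $(1,1,0)$ of its equation $w_{12}+w_{13}+w_{23}=0$. The trivial solution corresponds to $u=1$. Every other solution, in any dimension, is noncommutative. In particular, $W$ has no non-trivial automorphism.
\end{proof}

\section{Quantum automorphisms in fixed dimension}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each set $\Iso_d(X,Y)$ is compact, defined by polynomial equations over $\mathbb Q$, and invariant under unitary and complex conjugation. By the Tarski--Seidenberg theorem, (ii) implies (i). So does (iii), since the zero tuple is isolated.

Suppose that $Z$ is admissible. By Proposition~\ref{prop:definable}, $Z=Z_d(G)$ for some $G$. Proposition~\ref{prop:iso} gives graphs $X,Y$ as in (ii), with no quantum isomorphism of dimension less than $d$.

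For (iii), let $W$ be $CX\sqcup CY$ with its colors removed. For $u\in\Iso_d(W,W)$, the projection $q_{12}$ of Lemma~\ref{lem:cones} must be $0$ or $1$. So the $X\times Y$ block of $u$ is zero or lies in $\Iso_d(X,Y)$. The identity gives the zero block. Every element of $\Iso_d(X,Y)$ occurs as well, since together with its adjoint it exchanges the two components. This proves (iii). If $d\geq7$, use the graph of Proposition~\ref{prop:asym} instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
All three problems lie in $\exists\R$, as one sees by writing out real and imaginary parts. Deciding whether integer polynomials of degree at most two have a common zero in the unit ball is $\exists\R$-complete~\cite{Schaefer}. Add a variable $t_0$ and the equation $\sum_{j\geq0}t_j^2=1$, and apply Lemma~\ref{lem:arithmetic} with $K=1$. The resulting graph has an orthogonal representation in $\C^d$ exactly when such a zero exists. Propositions~\ref{prop:iso} and~\ref{prop:asym} now give the $\exists\R$-hardness in (i) and (ii). The case $d\leq2$ of (i) is Lemma~\ref{lem:qubit}.

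For bounded pathwidth, write an instance of Subset Sum as $t_j^2=t_j$ and $\sum_jc_jt_j=c$. Process the $t_j$ one at a time, computing $c_jt_j$, and finally $c$, by doubling and adding. At each moment, only a bounded number of computed values is needed later. So the graph of Lemma~\ref{lem:arithmetic} has a path decomposition of bounded width, in which a bag consists of the base, these values and the current gadget. Now apply Proposition~\ref{prop:iso}.

We turn to (iii). If $d\leq2$, then Lemmas~\ref{lem:system} and~\ref{lem:qubit} show that a $d$-dimensional solution exists exactly when a classical one does. The same is true if $\gcd(m,d)=1$, by a standard argument: determinants give a classical solution with all right-hand sides multiplied by $d$. Classical solvability is in $\mathrm P$. In the remaining case, choose a prime $p$ dividing both $m$ and $d$. The proof of Proposition~\ref{prop:iso} gives $\exists\R$-hardness over $\Z_p$. To pass to $\Z_m$, lift the coefficients, multiply the right-hand sides by $m/p$, and add the equation $pv=0$ for each variable $v$. This does not change the solutions.
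\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
The conditions are necessary by taking direct sums and by Lemma~\ref{lem:qubit}. The empty set and the set of all positive integers clearly occur. Every other $S$ satisfying the conditions is generated by finitely many integers $d\geq3$. By Corollary~\ref{cor:or} and Lemma~\ref{lem:colors}, it suffices to realise $\{d,2d,3d,\dots\}$ for each such $d$.

Work over $\Z_d$, with one variable for each ray of $\C^d$. By Lemma~\ref{lem:abelian}, every frame function with values in $\Z_d$ has frame sum zero. By compactness, there is a finite set of frames such that no assignment has the same non-zero sum on all of them. Let $\mathcal S$ say that each of these frames sums to $1$.

The system $\mathcal S$ has the $d$-dimensional solution $x_P=\omega^P$. If it has an $e$-dimensional solution, then determinants give an assignment with sum $e$ on each chosen frame, so $d\mid e$. By Lemma~\ref{lem:system}, $D(X(\mathcal S_0),X(\mathcal S))=\{d,2d,3d,\dots\}$.
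\end{proof}

\end{document}
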